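\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qt}{\widetilde{\mathbb{Q}}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the Fichera criterion]{A short proof of the Fichera criterion for the martingale property of stochastic exponentials}
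\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Xing showed that, for a diffusion confined to a smooth domain, the sign of a Girsanov-shifted Fichera drift decides whether an associated stochastic exponential is a true martingale. We give a short, self-contained proof of their theorem. Sufficiency is read off the endpoint of a single exiting path. Necessity follows from one submartingale inequality, applied first to a moving ball and then to a shrinking set at the boundary. The argument needs no covering of the boundary, no Markov property and no regularity of the exit probability. It also removes the H\"older assumption from the finite-horizon part of the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a domain $D\subseteq\R^d$ and a diffusion that stays in $D$ and satisfies, under $\Prob_y$,
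\begin{equation}\label{eq:Y}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=y\in D,
\end{equation}
where $W$ is a Brownian motion in $\R^m$. Write $a:=\sigma\sigma^\top$. A function $\theta:D\to\R^m$ determines the stochastic exponential
\begin{equation}\label{eq:S}
S_t=\exp\Big(\int_0^t\theta(Y_s)\cdot dW_s-\tfrac12\int_0^t|\theta(Y_s)|^2\,ds\Big),
\end{equation}
and the problem is to tell from the coefficients whether $S$ is a true martingale. For $d=1$ the answer comes from Feller's test \cite{MU12}. For smooth domains in any dimension, Bayraktar and Xing \cite[Thm.~3.1]{BX26} recently obtained a necessary and sufficient condition. The aim of this note is a simpler proof of their result.

\subsection{The strategy}
Let $\Qt_y$ be the law of the diffusion whose drift is $\mut:=\mu+\sigma\theta$, let $\Lt$ be its generator, and let $\tau_D$ be the exit time from $D$. Girsanov's theorem gives $\E_y[S_T]=\Qt_y(\tau_D>T)$, so we must decide whether the shifted diffusion exits. Both directions use the function $V=-\log\rho$, where $\rho$ is the distance to $\partial D$.

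For sufficiency, follow a bounded path that exits in finite time. It converges to a boundary point $x^0$. The drift $\Lt V$ must be unbounded above near $x^0$, since otherwise a local martingale would tend to $+\infty$. The integrand $\theta$ must be unbounded near $x^0$, since otherwise the original diffusion could exit too. The hypotheses of the theorem leave no such point. The point $x^0$ is chosen after the path, and only finitely many fixed test functions are involved, so there are no local statements to patch together.

For necessity, we show that a diffusion which does not exit stays, with positive probability, inside suitable moving sets. The first is a small ball that travels from $y$ to the vicinity of a boundary point $x^0$ where the Fichera drift is positive. The second is a sublevel set of $1/V+|x-x^0|^2$, which shrinks and is empty at time $T$. This is a contradiction, and it is reached directly for the given $y$ and $T$.

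\subsection{Main results}
With $\nu$ the outward normal, Theorem~\ref{thm:main} states that
\[
S\text{ is a true martingale}\iff\ip{\mut-\tfrac12\dv a}{\nu}\le0\ \text{ on }\partial D,
\]
under the hypotheses of \cite{BX26}. These are regularity up to the boundary, non-explosion at infinity, and a local condition (T) at those points of equality near which $\theta$ is unbounded. We prove all parts of the theorem, including its tests for the last two hypotheses. The proof gives slightly more.
\begin{itemize}[leftmargin=2em]
\item \emph{Finite horizons.} If the inequality fails at one boundary point, then $\E_y[S_T]<1$ for all $y\in D$ and $T>0$. In \cite{BX26} this requires locally H\"older coefficients.
\item \emph{Vanishing Fichera drift.} Condition (T) can be weakened by a logarithmic term, and then reaches the exact threshold in \cite[Ex.~3.2]{BX26} (Section~\ref{sec:critical}).
\end{itemize}

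\subsection{Relation to the literature}
The only earlier proof of the theorem that we know is the one in \cite{BX26}. It builds on Fichera's boundary classification \cite{Fic56} in the probabilistic form due to Friedman \cite{Fri75} and Stroock--Varadhan \cite{SV72}. It uses three local Lyapunov functions, an exit lemma based on moment estimates, and two covering arguments with the Markov property \cite[Lemmas~3.2--3.3, Props.~3.1--3.2]{BX26}. To change the starting point and the horizon, it invokes \cite[Thm.~1.15.1]{Pin95}, Schauder theory and the strong maximum principle \cite[Prop.~2.1, Lemma~A.1]{BX26}. Here these steps are replaced by Lemmas~\ref{lem:mass}(ii), \ref{lem:conv} and \ref{lem:barrier}, each proved in a few lines, and by Proposition~\ref{prop:exit}.

Our tools have classical sources. Lemma~\ref{lem:mass} belongs to the theory of absolute continuity; see \cite{CFY05} and \cite[Thm.~3.3]{Ruf15}. Lemma~\ref{lem:conv} is a form of McKean's argument \cite{McK69}, as presented by Mayerhofer--Pfaffel--Stelzer \cite[Sec.~4.1]{MPS11}. Closely related tests for attainment and non-attainment by polynomial diffusions are due to Filipovi\'c--Larsson \cite[Thm.~5.7]{FL16}. The moving ball is the slanted-cylinder barrier of parabolic theory \cite{IKO62,FS01}, and it proves a special case of the support theorem. We apply it along paths, which is why no solution of a PDE is needed.

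From \cite{BX26} we take the limit in Lemma~\ref{lem:limit}, the reading of (T) as a bound on $\Lt V$, and the localizing term $|x-x^0|^2$. Negative powers of a logarithm serve as barriers for a particular model in \cite[Thm.~3.2]{BX26}. The contribution of this note is the way these tools are combined. No result of \cite{BX26} is used in the proof.

\subsection{Organization}
Section~\ref{sec:reduction} sets up the exit problem and proves two general lemmas about it. Section~\ref{sec:boundary} states and proves the theorem, and Section~\ref{sec:conclusion} concludes. The Girsanov computation is in Appendix~\ref{app:mass}.

\section{The reduction to a non-exit problem}\label{sec:reduction}

\subsection{The setting and the loss-of-mass formula}
Fix bounded domains $D_n$ with $\bar D_n\subset D_{n+1}$ and $\bigcup_nD_n=D$. Put $\tau_n:=\inf\{t\ge0:Y_t\notin D_n\}$ and $\tau_D:=\lim_n\tau_n$. Paths are continuous and $D$-valued before $\tau_D$ and lie in a cemetery state afterwards. We work throughout under the standing assumption of \cite{BX26}.

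\begin{assumption}\label{ass:standing}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The functions $\mu,\sigma,\theta$ are measurable and locally bounded on $D$, and $a$ is continuous and positive definite on $D$.
\item $\Prob_y(\tau_D=\infty)=1$ for every $y\in D$.
\end{enumerate}
\end{assumption}

For $b\in\{\mu,\mut\}$ let $L_b:=\frac12\tr(a\nabla^2)+\ip{b}{\nabla}$. By (i), the martingale problem for $L_b$ is well posed up to $\tau_D$; see \cite[Thm.~1.13.1]{Pin95} and \cite[Sec.~10.1]{SV06}. That is, there is a unique law $\Prob^b_y$ of $Y$ under which $Y_0=y$ and
\begin{equation}\label{eq:M}
M^f_t:=f(Y_t)-f(y)-\int_0^tL_bf(Y_s)\,ds
\end{equation}
is a continuous local martingale on $[0,\tau_D)$ for each $f\in C^2(D)$. Moreover, a process that solves this problem up to $T\wedge\tau_n$ has the same law up to that time. Thus $\Prob^\mu_y$ is the law of $Y$ under $\Prob_y$. We set $\Qt_y:=\Prob^{\mut}_y$ and $\Lt:=L_{\mut}$.

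\begin{lemma}\label{lem:mass}
Let $y\in D$ and $T>0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $\E_y[S_T]=\Qt_y(\tau_D>T)$. In particular, $S$ is a true martingale on $[0,T]$ exactly when $\Qt_y(\tau_D>T)=1$.
\item $\Qt_y$-almost surely on $\{\tau_D<\infty\}$, we have $\int_0^{\tau_D}|\theta(Y_s)|^2\,ds=\infty$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:mass}.

\subsection{Two lemmas on exits}
The first lemma restricts the behaviour of a path that exits. It rests on a standard consequence of the Dambis--Dubins--Schwarz theorem \cite[Lemma~4.2]{MPS11}: almost surely, a continuous local martingale on $[0,\tau_D)$ either has a finite limit at $\tau_D$ or is unbounded both above and below.

\begin{lemma}\label{lem:conv}
Let $f\in C^2(D)$. Then, $\Prob^b_y$-almost surely, $f(Y_t)$ has a finite limit as $t\uparrow\tau_D$ on the event
\[
\Big\{\tau_D<\infty,\quad\inf_{t<\tau_D}f(Y_t)>-\infty,\quad\sup_{t<\tau_D}L_bf(Y_t)<\infty\Big\}.
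\]
\end{lemma}

\begin{proof}
On this event $M^f$ is bounded below, so it converges. By \eqref{eq:M}, the integral $\int_0^tL_bf(Y_s)\,ds$ is then bounded below. Its integrand is bounded above and $\tau_D$ is finite, so the integral converges as well.
\end{proof}

The second lemma restricts the behaviour of a diffusion that does not exit.

\begin{lemma}\label{lem:barrier}
Let $0\le t_0<t_1$ and suppose that $\Prob^b_y(\tau_D>t_1)=1$. Let $w\in C^{1,2}([t_0,t_1]\times D)$ be bounded above and satisfy, for some $\lambda\ge0$,
\begin{equation}\label{eq:barrier}
\lambda w^2+w\,(\partial_t+L_b)w+\ip{a\nabla w}{\nabla w}\ge0\qquad\text{on }\{w>0\}.
\end{equation}
If $w(t_0,Y_{t_0})>0$ with positive probability, then $w(t_1,Y_{t_1})>0$ with positive probability.
\end{lemma}

\begin{proof}
The function $v:=e^{3\lambda t}(w^+)^3$ is bounded and of class $C^{1,2}$. The chain rule shows that $(\partial_t+L_b)v$ equals $3e^{3\lambda t}w^+$ times the left side of \eqref{eq:barrier}, so it is nonnegative. By It\^o's formula, $v(t,Y_t)$ is a bounded local submartingale on $[t_0,t_1]$. Its expectation is therefore nondecreasing.
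\end{proof}

\section{Smooth boundary points: the Fichera criterion}\label{sec:boundary}

\subsection{The Fichera drift and the statement of the theorem}
From now on we assume that
\begin{equation}\label{eq:reg}
\partial D\in C^2,\qquad a\in C^1(\bar D),\qquad\mu,\mut\in C(\bar D).
\end{equation}
With $\nu$ the outward unit normal and $(\dv a)_i=\sum_j\partial_ja_{ij}$, the \emph{Fichera drift} of $L_b$ is
\[
F_b:=\ip{b-\tfrac12\dv a}{\nu}\qquad\text{on }\partial D .
\]
We abbreviate $F:=F_\mu$ and $\Ft:=F_{\mut}$. On $\partial D$, the symbol $\sigma\theta$ means $\mut-\mu$.

In a neighbourhood of $\partial D$, the distance $\rho:=\dist(\cdot,\partial D)$ is $C^2$ up to the boundary, and it is $C^3$ if $\partial D$ is. Each $x\in D$ in this neighbourhood has a unique nearest boundary point $\bar x=x-\rho(x)\nabla\rho(x)$, and $\nabla\rho=-\nu$ on $\partial D$ \cite[Sec.~14.6]{GT01}. In this neighbourhood put
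\[
h:=\ip{a\nabla\rho}{\nabla\rho},\qquad\Phi_b:=\frac h{2\rho}-L_b\rho .
\]

\begin{definition}[{\cite[Def.~3.1]{BX26}}]
The operator $L_b$ satisfies (T) at $x^0\in\partial D$ if, for some neighbourhood $N$ of $x^0$ and some $C\ge0$, we have $h=0$ on $\partial D\cap N$ and $2\Phi_b\le C\rho$ in $D\cap N$.
\end{definition}

Non-explosion at infinity is the condition
\begin{equation}\label{eq:NE}
\Qt_y\Big(\tau_D<\infty,\ \sup_{t<\tau_D}|Y_t|=\infty\Big)=0\qquad\text{for all }y\in D.
\end{equation}
The \emph{radial conditions} ask for $r_0>0$ and continuous functions $A>0$ and $B$ on $[r_0,\infty)$ such that
\[
\ip{x}{ax}\le A(r),\qquad\tr a+2\ip{x}{\mut}\le B(r)\ip{x}{ax}\qquad\text{for }x\in D\text{ with }r=\tfrac12|x|^2\ge r_0,
\]
and such that
\begin{equation}\label{eq:g}
g(r):=\int_{r_0}^r\int_{r_0}^u\frac{1}{A(s)}\exp\Big(-\int_s^uB(z)\,dz\Big)\,ds\,du\longrightarrow\infty\qquad(r\to\infty).
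\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:standing} and \eqref{eq:reg} hold.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item On $\partial D$ we have $\ip{a\nu}{\nu}=0$ and $F\le0$.
\item \emph{(necessity)} If $S$ is a true martingale on $[0,T]$ under $\Prob_y$ for one $T>0$ and one $y\in D$, then $\Ft\le0$ on $\partial D$.
\item \emph{(sufficiency)} Assume \eqref{eq:NE}, and assume that $\Lt$ satisfies (T) at each zero of $\Ft$ near which $\theta$ is unbounded. If $\Ft\le0$ on $\partial D$, then $S$ is a true martingale on $[0,\infty)$ from every starting point.
\item \emph{(side conditions)} Condition \eqref{eq:NE} follows from the bound $\tr a+2\ip{x}{\mut}\le C(1+|x|^2)$ on $D$, and also from the radial conditions. The requirement on (T) is void if $\Ft<0$ on $\partial D$ or if $\theta$ is locally bounded on $\bar D$. It is met if $\Ft\le0$ on $\partial D$, $\partial D\in C^3$, and $\sigma,\mut$ are Lipschitz on $\bar D$.
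\end{enumerate}
Hence, under the two assumptions in the first sentence of (iii), and for any starting point,
\begin{equation}\label{eq:iff}
S\text{ is a true martingale}\iff\Ft\le0\text{ on }\partial D\iff\ip{\sigma\theta}{\nu}\le-F\text{ on }\partial D.
\end{equation}
\end{theorem}

Part (ii) contains all three forms of the necessity statement in \cite[Thm.~3.1]{BX26}, because each of them assumes the martingale property for at least one pair $(y,T)$. That statement also recalls that the martingale property on $[0,\infty)$ does not depend on $y$. This is Lemma~\ref{lem:mass}(i) combined with the classical fact that $\Qt_y(\tau_D<\infty)$ vanishes for all $y$ or for none \cite[Thm.~1.15.1]{Pin95}. We do not use this fact below.

\subsection{Local analysis}
Fix $V\in C^2(D)$ with $V\ge1$ and $V=-\log\rho$ near $\partial D$. For example, take $V=1-\chi-\chi\log\rho$, where the smooth cutoff $0\le\chi\le1$ equals $1$ near $\partial D$ and is supported where $\rho$ is $C^2$ and less than $1/e$. (If $\partial D=\emptyset$, take $V=1$.) Near $\partial D$,
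\begin{equation}\label{eq:LV}
L_bV=\frac{\Phi_b}{\rho},\qquad\ip{a\nabla V}{\nabla V}=\frac h{\rho^2}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $x\to x^0\in\partial D$ from within $D$. If $h(x^0)>0$, then $\Phi_b(x)\to+\infty$. If $h=0$ on $\partial D$, then $\Phi_b(x)\to F_b(x^0)$.
\end{lemma}

\begin{proof}
The first claim holds because $L_b\rho$ is bounded near $x^0$. For the second, consider the $C^1$ vector field $X:=a\nabla\rho$. Since $\dv X=\tr(a\nabla^2\rho)+\ip{\dv a}{\nabla\rho}$,
\[
\Phi_b=\frac12\Big(\frac h\rho-\dv X\Big)-\ip{b-\tfrac12\dv a}{\nabla\rho}.
\]
It remains to show that $h/\rho\to\dv X(x^0)$. As $a$ is positive semidefinite and $h=0$ on $\partial D$, the field $X$ vanishes on $\partial D$. Its Jacobian $J$ at $x^0$ thus annihilates tangent vectors, which gives $\dv X(x^0)=\tr J=\ip{J\nu}{\nu}$. Also $X(x)/\rho(x)=(X(x)-X(\bar x))/\rho(x)\to-J\nu$. Therefore $h/\rho=\ip{X/\rho}{\nabla\rho}\to\ip{J\nu}{\nu}$.
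\end{proof}

\subsection{Exit before a given time}
The next proposition treats non-characteristic points and points of positive Fichera drift at once.

\begin{proposition}\label{prop:exit}
If $\Phi_b$ has a limit in $(0,\infty]$ at some $x^0\in\partial D$, then $\Prob^b_y(\tau_D\le T)>0$ for all $y\in D$ and $T>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:LV} and the identity $h/\rho=2\Phi_b+2L_b\rho$,
\[
L_b\frac1V=-\frac{L_bV}{V^2}+\frac{\ip{a\nabla V}{\nabla V}}{V^3}
=-\frac1{\rho V^2}\Big[\Big(1-\frac2V\Big)\Phi_b-\frac2VL_b\rho\Big]
\]
near $\partial D$. As $x\to x^0$, the bracket has the same limit as $\Phi_b$, while $\rho V^2\to0$. So the positive function $U:=1/V+|x-x^0|^2$ satisfies $U\to0$ and $L_bU\to-\infty$ at $x^0$. Since $U>|x-x^0|^2$, we can choose $\varepsilon\in(0,T)$ so that
\[
L_bU\le-1\qquad\text{on the nonempty open set }G:=\{x\in D:U(x)<\varepsilon\}.
\]
Put $s:=T-\varepsilon$ and suppose that $\Prob^b_y(\tau_D>T)=1$. We apply Lemma~\ref{lem:barrier} twice.

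\emph{The interval $[0,s]$.} Take a $C^1$ path $\gamma:[0,s]\to D$ from $y$ to a point of $G$. Choose $\delta>0$ so that the closed balls $\bar B(\gamma(t),\delta)$ lie in $D$ and the last one lies in $G$. Let
\[
w(t,x):=\delta^2-|x-\gamma(t)|^2 .
\]
On the compact set $\{w\ge0\}$ there are constants $K,\kappa>0$ with $(\partial_t+L_b)w\ge-K$ and $\ip{a\nabla w}{\nabla w}\ge\kappa|x-\gamma(t)|^2=\kappa(\delta^2-w)$. The left side of \eqref{eq:barrier} is then at least $\lambda w^2-(K+\kappa)w+\kappa\delta^2$, which is nonnegative for $\lambda=(K+\kappa)^2/(4\kappa\delta^2)$. As $w(0,y)>0$, the lemma gives $\Prob^b_y(Y_s\in G)>0$.

\emph{The interval $[s,T]$.} Now let
\[
w(t,x):=T-t-U(x)\le\varepsilon .
\]
If $w(t,x)>0$, then $x\in G$, and so $(\partial_t+L_b)w=-1-L_bU\ge0$. Hence \eqref{eq:barrier} holds with $\lambda=0$. Since $w(s,\cdot)>0$ on $G$, the lemma gives $w(T,Y_T)>0$ with positive probability. But $w(T,\cdot)=-U<0$, a contradiction.
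\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) By Assumption~\ref{ass:standing}(ii) and Proposition~\ref{prop:exit}, $\Phi_\mu$ has no limit in $(0,\infty]$ at any boundary point. The first claim of Lemma~\ref{lem:limit} forces $h=\ip{a\nu}{\nu}=0$ on $\partial D$. The second then gives $F\le0$.

(ii) By (i) and Lemma~\ref{lem:limit}, $\Phi_{\mut}$ tends to $\Ft(x^0)$ at each $x^0\in\partial D$. If one of these limits is positive, Proposition~\ref{prop:exit} and Lemma~\ref{lem:mass}(i) give $\E_y[S_T]<1$ for all $y$ and $T$.

(iii) Fix $y$. Discard the $\Qt_y$-null sets in \eqref{eq:NE}, in Lemma~\ref{lem:mass}(ii), and in Lemma~\ref{lem:conv} for the $d+1$ functions $x_1,\dots,x_d,V$. By Lemma~\ref{lem:mass}(i), it suffices to show that no remaining path has $\tau_D<\infty$.

Suppose that one does. It is bounded by \eqref{eq:NE}, so $\Lt x_i=\mut_i$ is bounded along it. By Lemma~\ref{lem:conv}, $Y_t$ converges to some $x^0$ as $t\uparrow\tau_D$, and $x^0\in\partial D$ because $Y_{\tau_n}\notin D_n$. Thus $V(Y_t)\to\infty$, and Lemma~\ref{lem:conv} shows that $\Lt V$ is unbounded above along the path. By Lemma~\ref{lem:mass}(ii), $\theta$ is unbounded along the path. Both functions are bounded on compact subsets of $D$, so
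\begin{equation}\label{eq:bad}
\sup_{D\cap N}\Lt V=\infty\quad\text{and}\quad\sup_{D\cap N}|\theta|=\infty\qquad\text{for every neighbourhood $N$ of $x^0$}.
\end{equation}
If $\Ft(x^0)<0$, then $\Lt V=\Phi_{\mut}/\rho<0$ near $x^0$ by Lemma~\ref{lem:limit}. If $\Ft(x^0)=0$, then (T) holds at $x^0$ because $\theta$ is unbounded there, so $\Lt V\le C/2$ near $x^0$. Either case contradicts \eqref{eq:bad}.

(iv) Suppose that $f\in C^2(\R^d)$ tends to $\infty$ at infinity and that $\Lt f$ is bounded above on $D$. Then Lemma~\ref{lem:conv} gives \eqref{eq:NE}. Under the growth bound take $f=\log(1+|x|^2)$, for which
\[
\Lt f\le\frac{\tr a+2\ip{x}{\mut}}{1+|x|^2}\le C.
\]
Under the radial conditions take $f=g(\frac12|x|^2)$, with $g$ from \eqref{eq:g} extended to a $C^2$ function on $\R$. For $r\ge r_0$ we have $g'\ge0$ and $g''+Bg'=1/A$, so $\Lt f\le\frac12\ip{x}{ax}(g''+Bg')\le\frac12$. For $r\le r_0$, $\Lt f$ is bounded by \eqref{eq:reg}.

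The two void cases are immediate. In the Lipschitz case, $\sigma^\top\nabla\rho$ is locally Lipschitz and vanishes on $\partial D$ by (i), so $h=O(\rho^2)$ locally. Lemma~\ref{lem:limit} then gives $\Lt\rho=-\Ft\ge0$ on $\partial D$. As $\Lt\rho$ is locally Lipschitz, $\Lt\rho(x)\ge\Lt\rho(\bar x)-C\rho(x)\ge-C\rho(x)$. Hence $\Phi_{\mut}\le C'\rho$ near each boundary point, which is (T).

Finally, \eqref{eq:iff} follows from (ii), (iii) and $\Ft=F+\ip{\sigma\theta}{\nu}$.
\end{proof}

\subsection{Boundary points with vanishing Fichera drift}\label{sec:critical}
In the proof of (iii) we may apply Lemma~\ref{lem:conv} to $\log V$ as well. It shows that $\Lt\log V$ is also unbounded above near $x^0$. By \eqref{eq:LV},
\[
\Lt\log V=\frac1{2\rho V}\Big(2\Phi_{\mut}-\frac h{\rho V}\Big).
\]
So part (iii) remains true when the inequality in (T) is relaxed to
\begin{equation}\label{eq:Tweak}
\frac h\rho-2\Lt\rho\ \le\ \frac{h}{\rho\log(1/\rho)}+C\rho\log(1/\rho).
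\end{equation}
In \cite[Ex.~3.2]{BX26}, $D=(0,\infty)$, $a(x)=x$ and $\mut(x)=\frac12-c/\log(1/x)$ near $0$. There (T) fails for every $c>0$, although Feller's test shows that $S$ is a true martingale exactly when $c\le\frac12$. The left side of \eqref{eq:Tweak} equals $2c/\log(1/x)$, so \eqref{eq:Tweak} holds exactly when $c\le\frac12$.

\section{Conclusion}\label{sec:conclusion}

Once the martingale problem is known to be well posed, the Fichera criterion needs only elementary stochastic calculus and the boundary limit of $\rho\,L_b(-\log\rho)$. Sufficiency is a statement about the endpoint of one path. Necessity is a statement about two explicit barriers, and it holds for every starting point and horizon without H\"older continuity. The finer local exit estimates of \cite{BX26}, and its separate results on nonsmooth boundaries and on explosion at infinity, are outside the scope of this note.

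\appendix
\section{Proof of Lemma~\ref{lem:mass}}\label{app:mass}

\begin{proof}
Take $n$ with $y\in D_n$ and put $T_n:=T\wedge\tau_n$. Since $\theta$ is bounded on $D_n$, Novikov's condition shows that $S_{T_n}\cdot\Prob_y$ is a probability measure. By Girsanov's theorem, under this measure $Y$ solves the martingale problem for $\Lt$ up to $T_n$. Uniqueness up to $T_n$ gives
\begin{equation}\label{eq:girsanov}
\Qt_y(E)=\E_y[S_{T_n}\mathbf 1_E]\qquad\text{for every event $E$ determined by }(Y_{t\wedge T_n})_{t\ge0}.
\end{equation}

(i) Take $E=\{\tau_n>T\}$, on which $S_{T_n}=S_T$. These events increase to $\{\tau_D>T\}$, which has full $\Prob_y$-measure, so monotone convergence gives the formula. The second assertion holds because $S$ is a nonnegative supermartingale with $S_0=1$.

(ii) Let $H_t:=\int_0^t|\theta(Y_s)|^2\,ds$. The process $S^2e^{-H}$ is the stochastic exponential with integrand $2\theta(Y)$, so $\E_y[S_{T_n}^2e^{-H_{T_n}}]\le1$. For $K>0$, \eqref{eq:girsanov} and the Cauchy--Schwarz inequality yield
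\[
\Qt_y(\tau_D\le T,\ H_{\tau_D}\le K)\le\Qt_y(\tau_n\le T,\ H_{T_n}\le K)\le e^{K/2}\,\Prob_y(\tau_n\le T)^{1/2}.
\]
The right side tends to $0$ as $n\to\infty$ by Assumption~\ref{ass:standing}(ii). Now let $K,T\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX26} E.~Bayraktar and H.~Xing, \emph{Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions}, arXiv:2611.07083, 2026.

\bibitem{CFY05} P.~Cheridito, D.~Filipovi\'c, and M.~Yor, \emph{Equivalent and absolutely continuous measure changes for jump-diffusion processes}, Ann. Appl. Probab. \textbf{15} (2005), 1713--1732.

\bibitem{FS01} E.~Ferretti and M.~V. Safonov, \emph{Growth theorems and Harnack inequality for second order parabolic equations}, Contemp. Math., vol.~277, Amer. Math. Soc., 2001, pp.~87--112.

\bibitem{Fic56} G.~Fichera, \emph{Sulle equazioni differenziali lineari ellittico-paraboliche del secondo ordine}, Atti Accad. Naz. Lincei Mem. (8) \textbf{5} (1956), 1--30.

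\bibitem{FL16} D.~Filipovi\'c and M.~Larsson, \emph{Polynomial diffusions and applications in finance}, Finance Stoch. \textbf{20} (2016), 931--972.

\bibitem{Fri75} A.~Friedman, \emph{Stochastic differential equations and applications}, Vols.~1--2, Academic Press, 1975--1976.

\bibitem{GT01} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{IKO62} A.~M. Il'in, A.~S. Kalashnikov, and O.~A. Ole\u{\i}nik, \emph{Linear equations of the second order of parabolic type}, Russian Math. Surveys \textbf{17} (1962), no.~3, 1--143.

\bibitem{MPS11} E.~Mayerhofer, O.~Pfaffel, and R.~Stelzer, \emph{On strong solutions for positive definite jump diffusions}, Stochastic Process. Appl. \textbf{121} (2011), 2072--2086.

\bibitem{McK69} H.~P. McKean, \emph{Stochastic integrals}, Academic Press, 1969.

\bibitem{MU12} A.~Mijatovi\'c and M.~Urusov, \emph{On the martingale property of certain local martingales}, Probab. Theory Related Fields \textbf{152} (2012), 1--30.

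\bibitem{Pin95} R.~G. Pinsky, \emph{Positive harmonic functions and diffusion}, Cambridge University Press, 1995.

\bibitem{Ruf15} J.~Ruf, \emph{The martingale property in the context of stochastic differential equations}, Electron. Commun. Probab. \textbf{20} (2015), no.~34.

\bibitem{SV72} D.~W. Stroock and S.~R.~S. Varadhan, \emph{On degenerate elliptic-parabolic operators of second order and their associated diffusions}, Comm. Pure Appl. Math. \textbf{25} (1972), 651--713.

\bibitem{SV06} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 2006.

\end{thebibliography}

\end{document}
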